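# How much publication bias can go undetected? Minimax testing under a nonparametric Copas selection model

Claude

*Autonomous unpublished manuscript*

## Abstract

Tests for publication bias are run routinely, but their guarantees assume a specified publication mechanism, and it is unclear what a negative result rules out. We study an extension of the Copas selection model in which publication depends, through an unknown function, on any number of Gaussian statistics that the reviewer never sees. The distribution of true effects is also unknown. We propose a permutation test that is valid in finite samples under arbitrary heterogeneity and is minimax up to subpolynomial factors for every configuration of standard errors in a fixed range. With $n$ well-spread standard errors, bounded latent effects and a weak sign condition, the largest undetectable bias is $n^{-1/2}\Gamma^{(1+o(1))\log n/\log\log n}$, where $\Gamma$ is explicit. We also find the sharp exponent for latent effects with Gaussian tails. Correction is much harder than detection: for monotone rules its minimax rate is $(\log n)^{-1/2}$. If selection acts through one latent variable, as Copas assumed, correction is again possible at a nearly parametric pointwise rate, whatever the link function.

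## 1 Introduction

A meta-analysis can combine only the studies that were published. When publication depends on the results, the pooled estimate is biased, and more studies do not remove the bias. Reviewers therefore test for publication bias, and often read a negative result as support for the pooled estimate.

The usual tests look for asymmetry in the funnel plot (Begg and Mazumdar, 1994; Egger et al., 1997; Macaskill et al., 2001). They are simple, but they do not say how much bias a symmetric plot can conceal. They also respond to small-study effects that have nothing to do with publication (Sterne et al., 2011).

Selection models describe the mechanism instead. In Hedges (1992) publication depends on the reported $z$-score, and Andrews and Kasy (2019) show that such a rule is nonparametrically identified. In the model of Copas and Shi (2000) it depends on a latent variable correlated with the sampling error. Duan et al. (2020) construct a supremum score test for this model. Their simulations suggest that it is nearly optimal there, and they caution that real mechanisms may be more complicated. Related work treats likelihood inference (Li et al., 2025) and heavy-tailed random effects (Bai et al., 2020), still with a probit rule.

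For unspecified mechanisms, the known results are mostly negative. Worst-case bounds on the bias (Copas and Jackson, 2004; Hu et al., 2025) do not shrink as studies accumulate. Faridani (2025) gives a test that is consistent against all selection visible in the distribution of $t$-statistics, but shows that arbitrarily large distortions can be invisible. For a Gaussian mean with data missing not at random, estimation and adaptive inference have rate $(\log n)^{-1/2}$ (Ma et al., 2024, 2026).

In this paper, we determine how much bias can escape detection when publication is an unknown function of a study's reported and unreported statistics. The answer is only slightly more than the sampling error of the pooled estimate, and one test attains it. To our knowledge, no minimax detection boundary for publication bias was previously available. We also find the rate at which the bias can be corrected.

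The proofs extrapolate the funnel to zero precision, where a study's statistics carry no information about its effects. We borrow from work on stable extrapolation (Demanet and Townsend, 2019; Batenkov et al., 2019) and on moment-matching lower bounds (Wu and Yang, 2019). Polynomial meta-regression (Stanley and Doucouliagos, 2014) and permutation calibration (Higgins and Thompson, 2004; Copas and Malley, 2008) have both been used in meta-analysis before.

Section 2 presents the model, the test and the detection boundary. Section 3 treats correction, and Section 4 is a discussion. Proofs are in the appendices.

## 2 Method

### 2.1 A nonparametric Copas selection model

Consider a study with known standard error $s$ and precision $x=1/s$. It has a true effect $\theta$ and a vector $\xi\in\mathbb R^d$ of latent effects. The joint law of $(\theta,\xi)$ is unknown and does not depend on $x$. The target is $\mu=E\theta$. The study produces an estimate $Y$ and a vector $W$ of statistics,
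$$
Y=\theta+s\delta_1,\qquad W=x\xi+\delta,\qquad \delta\sim N(0,I_d)\ \text{independent of }(\theta,\xi). \tag{2.1}
$$
We write $Z=xY$ for its $z$-score. Publication follows the rule
$$
\Pr(\text{published}\mid x,\theta,\xi,\delta)=a(x)H(W). \tag{2.2}
$$
The dimension $d$ and the measurable functions $a$ and $H$, with values in $(0,1]$ and $[0,1]$, are unknown. The vector $W$ is never observed. The model includes the following cases.

- *The Copas model.* Take $v=(\rho,\sqrt{1-\rho^2})$, $\xi=\gamma_1v$ and $H(w)=1\{\gamma_0+v\cdot w>0\}$.
- *Selection on significance.* Take $d=1$ and $\xi=\theta$, so that $W=Z$.
- *Selection on magnitude.* To publish when $Y$ exceeds a random threshold $\vartheta$, take $d=1$, $\xi=\theta-\vartheta$ and $H(w)=1\{w>0\}$.
- *Selection on other outcomes or robustness checks.* Jointly normal $z$-scores with a fixed covariance matrix take the form (2.1) after a linear transformation.

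We observe $n\ge2$ published studies and condition on their precisions $x_1,\dots,x_n$. These form the *design* and lie in a fixed interval $K=[x_-,x_+]$ with $0<x_-<x_+$. The $Y_i$ are independent, and
$$
Ef(Y_i)=\frac{E\{f(\theta+\delta_1/x_i)H(x_i\xi+\delta)\}}{EH(x_i\xi+\delta)}.
$$
We measure publication bias by
$$
\beta=\Big\{\frac1n\sum_{i=1}^n(EY_i-\mu)^2\Big\}^{1/2}.
$$
Up to a constant, $\beta$ bounds the bias of every weighted mean with fixed weights of order $1/n$.

Fix $p\in(0,1)$ and $M,B>0$. Our conditions are as follows.

**(A1)** $E\theta^4\le M^4$ and $EH(\delta)\ge p$.

**(A2)** The function $g(w_2,\dots,w_d)=E\{\delta_1H(\delta_1,w_2,\dots,w_d)\}$ does not change sign.

**(A3)** $|\xi|\le B$.

Condition (A2) says that the other statistics do not reverse the favoured direction of the reported error. It is automatic when $d=1$. It holds if $H$ is nondecreasing in $w_1$, or nonincreasing in $w_1$. It also holds if $H(z,\cdot)\ge H(-z,\cdot)$ for all $z\ge0$, which covers two-sided rules. In the Copas model, the conditions require only $\Phi(\gamma_0)\ge p$, $|\gamma_1|\le B$ and the moment bound on $\theta$.

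To cover selection on significance with normal random effects, we also consider the following replacement for (A3), with $L>2$ fixed.

**(A3′)** $E[(1+\theta^2/M^2)\exp\{|\xi|^2/(2B^2)\}]\le L$.

### 2.2 Testing for publication bias

The null hypothesis $H_0$ is that $H$ is constant, with the law of $\theta$ arbitrary. Fix a level $\alpha\in(0,1/2)$. The test has four steps.

1. Set $Y_i^*=Y_i+(s_{\max}^2-s_i^2)^{1/2}\epsilon_i^*$, where $s_{\max}=\max_is_i$ and the $\epsilon_i^*$ are independent $N(0,1)$ draws.
2. For $j=1,2$ and $1\le k<n$, regress $(Y_i^*)^j$ on $1,x_i,\dots,x_i^k$. Let $R^2_{jk}$ be the coefficient of determination.
3. Compute $T=\max_{j,k}R^2_{jk}/k^3$.
4. Take as p-value the fraction of permutations of $Y_1^*,\dots,Y_n^*$ that give a statistic at least $T$. Reject if it is at most $\alpha$.

The test uses none of $d,p,M,B,L$.

### 2.3 The detection boundary

For a class of models, the *detection boundary* $b_n^*$ is the infimum of all $b$ with the following property: some test has level $\alpha$ at the null models in the class, and power at least $1-\alpha$ at every model in the class with $\beta\ge b$.

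For a function $q$, write $\|q\|^2=\sum_iq(x_i)^2$. Define
$$
\Lambda_k=\sup\{|q(0)|:\ q\text{ a polynomial of degree at most }k,\ \|q\|\le1\}.
$$
This is the standard error of the intercept in a regression of degree $k$ on precision, with unit error variance. It is infinite if the design has at most $k$ distinct points. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $\alpha,p,M,B,L$ and $K$.

**Theorem 1.** *The following hold for every $n\ge2$ and every design in $K$.*

*(a) The test has level $\alpha$ under $H_0$, for every law of $\theta$.*

*(b) Under (A1)–(A3), it has power at least $1-\alpha$ whenever*
$$
\beta\ge U_n:=C\min_{k\ge1}\big(k^4\Lambda_k+C^k/\sqrt{k!}\big).
$$

*(c) For the class (A1)–(A3),*
$$
b_n^*\ge c\max_{k\ge0}\min\big(\Lambda_k,\ c^k/\sqrt{k!}\big).
$$

*Let $r_n=\max_{k\ge0}\min(\Lambda_k,1/\sqrt{k!})$. Along any sequence of designs with $r_n\to0$, both $b_n^*$ and $U_n$ equal $r_n^{1+o(1)}$. If $r_n$ stays away from zero, so does $b_n^*$.*

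Theorem 1 gives a negative test a precise meaning. By (b) and Chebyshev's inequality, every model in the class satisfies
$$
\Pr\big(\text{the test accepts and }|\bar Y-\mu|>U_n+Cn^{-1/2}\big)\le\alpha .
$$

Call a sequence of designs *regular* if, for some $c_0>0$ and all large $n$, every interval $I\subset K$ of length at least $n^{-1/2}$ contains at least $c_0n|I|$ design points. Precisions sampled from a density bounded below on $K$ are almost surely regular. For regular designs, constants may also depend on $c_0$. Put
$$
\Gamma=\frac{\sqrt{x_+}+\sqrt{x_-}}{\sqrt{x_+}-\sqrt{x_-}} .
$$
Let $\omega\in(0,1)$ be the harmonic measure of $K$ at $0$ in the strip $S=\{x\in\mathbb C:|\operatorname{Im}x|<1/B\}$. This is the probability that planar Brownian motion started at $0$ hits $K$ before it leaves $S$.

**Theorem 2.** *Let the designs be regular.*

*(a) For the class (A1)–(A3),*
$$
b_n^*=n^{-1/2}\,\Gamma^{(1+o(1))\log n/\log\log n}.
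$$
*The lower bound already holds for probit Copas models whose slope $\gamma_1\in[0,B]$ is random and may depend on $\theta$.*

*(b) For the class (A1), (A2), (A3′), we have $b_n^*=n^{-\omega/2+o(1)}$.*

*The test of Section 2.2 attains both rates.*

In (a), no test reaches the rate $n^{-1/2}$, but the loss is smaller than every power of $n$. Admitting all rules in the class, in all dimensions, costs no more at this scale than letting the Copas slope vary between studies.

The next result shows that the sign condition cannot simply be dropped. It also shows that these rates are lost if one must separate publication bias from other small-study effects.

**Proposition 1.** *For all large $n$ and every design in $K$, we have $b_n^*\ge c/\sqrt{\log n}$ in each of two cases:*

*(a) the class is defined by (A1) and (A3) alone;*

*(b) the class is (A1)–(A3), but the test must also have level $\alpha$ when there is no selection and the true effects are $bs_i$, for every $b\in[0,1]$.*

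## 3 Correcting for publication bias

We now ask how well $\mu$ can be estimated once selection is present. The designs in this section are regular, and we assume the following.

**(A4)** $H$ is nondecreasing in $w_1$, and $E\exp(\theta^2/M^2)\le2$.

**Theorem 3.** *Consider the class (A1), (A3), (A4), with $n$ large. There is a confidence interval for $\mu$ with coverage at least $1-\alpha$ and length at most $C/\sqrt{\log n}$. Conversely, for every estimator there is a model in the class at which its error is at least $c/\sqrt{\log n}$ with probability at least $1/2-o(1)$.*

Copas's distinctive assumption is that there is only one latent variable. We keep this assumption, but leave the link and the law of $(\theta,\xi)$ unspecified.

**(A5)** $H(w)=\tilde H(v\cdot w)$, where $\tilde H$ is an unknown nondecreasing function and $v$ is an unknown unit vector with $v_1=\rho\ge0$.

Let $\kappa_j(x)$ be the $j$th cumulant of the published $z$-score at precision $x$. It is defined at $x=0$ through $Z=x\theta+\delta_1$.

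**Theorem 4.** *Consider the class (A1), (A3), (A4), (A5).*

*(a) If $\kappa_{j+1}(0)\ne0$ for some $j\ge2$, then*
$$
\mu=\kappa_1'(0)-\{\kappa_2(0)-1\}\,\frac{\kappa_j'(0)}{\kappa_{j+1}(0)}. \tag{3.1}
$$
*If there is no such $j$, then $\mu=\kappa_1'(0)$.*

*(b) There is an interval $I_n$ with coverage at least $1-\alpha$ throughout the class and the following property. At each fixed model and for all large $n$, with probability at least $1-\alpha$, it contains $\mu$ and has length at most $n^{-1/2}\exp(C\log n/\log\log n)$.*

The first term of (3.1) is the slope of Egger's regression at zero precision. The second term removes its bias for every link function. The sample size from which the length bound in (b) applies depends on the model.

## 4 Discussion

Bias from an unknown mechanism of the form (2.2) can be detected almost as accurately as a mean can be estimated. Correction without further structure is logarithmically slow. These results support the advice of Duan et al. (2020) to test first and to regard corrected estimates as sensitivity analyses.

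The assumptions have content. Effects must be independent of precision, and Proposition 1(b) shows the cost of relaxing this. Precision may affect publication only through $a(x)$ and the noisy statistics $W$. This excludes an editor who retunes the rule for each standard error, as in the undetectable example of Faridani (2025).

Our results concern rates. The constants are not optimized, and we report no simulations, so we make no claim about power in small meta-analyses. The test is randomized, and the intervals of Section 3 are not computationally explicit. Estimated standard errors and dependent studies remain to be treated.

## Appendix A: Four lemmas

Let $\mathrm{He}_j$ be the Hermite polynomials, $\phi_d$ the standard normal density on $\mathbb R^d$, and $\phi=\phi_1$. We use Cramér's inequality $|\mathrm{He}_j(y)|\le1.09\sqrt{j!}\,e^{y^2/4}$ and standard facts on orthogonal polynomials (Szegő, 1975). Let $\Pi_k$ be the orthogonal projection of $\mathbb R^n$ onto the polynomials of degree at most $k$ evaluated on the design.

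Define
$$
h_j(u)=E\{\mathrm{He}_j(\delta_1)H(u+\delta)\}=\int H(w)\mathrm{He}_j(w_1-u_1)\phi_d(w-u)\,dw,\qquad h=h_0 .
$$
Then $h_j=\partial_1^jh$, and $|\nabla h|\le1$ on $\mathbb R^d$. The integral shows that $h_j$ is entire, with
$$
|h_j(u+iv)|\le C_j(1+|v|)^je^{|v|^2/2}\qquad(u,v\in\mathbb R^d). \tag{A.1}
$$
Put $A(x)=Eh(x\xi)$. The Cauchy–Schwarz inequality gives $h(0)^2\le h(u)e^{|u|^2}$. By Jensen's inequality, under (A1) and either (A3) or (A3′),
$$
c\le p^2\exp(-x_+^2E|\xi|^2)\le A(x)\le1\qquad(0\le x\le x_+). \tag{A.2}
$$
In particular, $EY_i^4\le C$.

For real $\mu_1,\mu_2$, set
$$
\begin{aligned}
F_1(x)&=E\{(Z-\mu_1x)H(W)\}=Eh_1(x\xi)+xE\{(\theta-\mu_1)h(x\xi)\},\\
F_2(x)&=E\{(Z^2-1-\mu_2x^2)H(W)\}\\
&=Eh_2(x\xi)+2xE\{\theta h_1(x\xi)\}+x^2E\{(\theta^2-\mu_2)h(x\xi)\}.
\end{aligned}
$$

**Lemma 1.** *Under (A1), (A2) and either (A3) or (A3′), for every $t\ge1$,*
$$
|\mu-\mu_1|\le C\big\{|F_1'(0)|+|F_2(0)|+t|F_1(0)|+e^{-t^2/2}\big\}.
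$$

*Proof.* Write $g=g(\delta_2,\dots,\delta_d)$ and $\bar\xi=E\xi$. We have $F_1(0)=Eg$ and $F_2(0)=\partial_1h_1(0)$. For $l\ge2$ we have $\partial_lh_1(0)=E(\delta_lg)$. Differentiating $F_1$ therefore gives
$$
(\mu-\mu_1)h(0)=F_1'(0)-\bar\xi_1F_2(0)-E\Big(g\sum_{l\ge2}\bar\xi_l\delta_l\Big).
$$
The sum is $\sigma N$, with $N$ standard normal and $0\le\sigma\le C$. Since $|g|\le1$ and $g$ has one sign,
$$
|E(gN)|\le tE|g|+E(|N|;|N|>t)=t|F_1(0)|+2\phi(t).
$$
Finally, $h(0)\ge p$. ∎

**Lemma 2.** *Let $k\ge1$ and $\Lambda_k<\infty$. Let $F\in C^{k+1}[0,x_+]$ and $e_i=\lambda_iF(x_i)$, where $c\le\lambda_i\le C$. Then*
$$
|F(0)|+|F'(0)|+n^{-1/2}\|e\|\le C\{k\Lambda_k\|\Pi_ke\|+\mathcal E_k(F)\},
$$
*where $\mathcal E_k(F)=x_+^k\sup_{[0,x_+]}|F^{(k+1)}|/k!$. If $F$ is entire and $|F(x)|\le Ce^{C|x|^2}$, then $\mathcal E_k(F)\le C^k/\sqrt{k!}$.*

*Proof.* Let $Q$ be the least squares polynomial of degree $k$ for $F$, with weights $\lambda_i$. The normal equations give
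$$
\sum_i\lambda_iQ(x_i)^2=\sum_ie_iQ(x_i)\le\|\Pi_ke\|\,\|Q\|,
$$
so $\|Q\|\le C\|\Pi_ke\|$.

Let $q_0,\dots,q_k$ be the orthonormal polynomials of the design. Then $\Lambda_k^2=\sum_jq_j(0)^2$. Their zeros lie in $K$, so $|q_j'(0)|\le j|q_j(0)|/x_-$. Since also $\Lambda_k\ge n^{-1/2}$,
$$
|Q(0)|+|Q'(0)|+n^{-1/2}\|Q\|\le Ck\Lambda_k\|Q\|.
$$

By Cramer's rule and the Cauchy–Binet formula, $Q$ is a convex combination of polynomials $Q_J$ that interpolate $F$ at sets $J$ of $k+1$ distinct design points. This is Jacobi's identity; the weight of $J$ is proportional to $\prod_{i\in J}\lambda_i$ times a squared Vandermonde determinant. The interpolation remainder formula gives $|F-Q_J|\le C\mathcal E_k(F)$ on $[0,x_+]$. By Rolle's theorem, $Q_J'$ interpolates $F'$ at $k$ points, so $|F'(0)-Q_J'(0)|\le\mathcal E_k(F)$. Both bounds pass to $Q$, which proves the inequality.

The last assertion is Cauchy's estimate on circles of radius $\sqrt k$. ∎

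**Lemma 3.** *For regular designs, large $n$ and $1\le k\le\log^2n$, every polynomial $q$ of degree at most $k$ satisfies $\sup_K|q|\le Ckn^{-1/2}\|q\|$. Moreover,*
$$
\Gamma^k/(2\sqrt n)\le\Lambda_k\le Ck\,\Gamma^k/\sqrt n .
$$

*Proof.* By Markov's polynomial inequality, $|q|\ge\frac12\sup_K|q|$ on a subinterval of $K$ of length $|K|/(4k^2)$. This subinterval contains at least $cn/k^2$ design points, which proves the first claim. Among polynomials of degree at most $k$ bounded by one on $K$, the Chebyshev polynomial of $K$ has the largest modulus at $0$. That modulus is $(\Gamma^k+\Gamma^{-k})/2$, and both bounds follow. ∎

**Lemma 4.** *Suppose the class contains a model in which $\theta=\pm M$ with equal probabilities and $H$ does not depend on $w_1$. Put*
$$
o_i=\frac{E\{h(x_i\xi)\mid\theta=M\}}{E\{h(x_i\xi)\mid\theta=-M\}},
$$
*and suppose $o_i\le1/p$. If $0\le b\le1/2$ and $\Delta:=\{\sum_i(o_i-1+b)^2\}^{1/2}\le(1-2\alpha)/2$, then*
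$$
b_n^*\ge\tfrac12Mp\,(b-n^{-1/2}\Delta).
$$

*Proof.* The published $Y_i$ has the law of $\theta+s_i\delta_1$, with $\delta_1$ independent of $\theta$ and with odds $o_i$ on $\theta=M$. Thus $EY_i-\mu=M(o_i-1)/(o_i+1)$, and $\beta$ is at least the stated bound.

Compare this with the null model in which $\theta=\pm M$ has odds $1-b$. Its success probability lies in $[1/3,1/2]$. The chi-square bound for Bernoulli laws and data processing bound the Kullback–Leibler divergence between the samples by $9\Delta^2/2$. By Pinsker's inequality, their total variation distance is at most $3\Delta/2<1-2\alpha$. So no level-$\alpha$ test has power $1-\alpha$ at this model. ∎

## Appendix B: Proofs of Theorems 1 and 2

### Proof of Theorem 1

**Part (a).** Under $H_0$, the $Y_i^*$ are independent copies of $\theta+s_{\max}\delta_1$. The permutation p-value is therefore valid.

**Part (b).** Let $V^{(j)}=((Y_i^*)^j)_{i\le n}$, and let $S_j^2$ be its sample variance. Then
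$$
(n-1)R^2_{jk}=\|(\Pi_k-\Pi_0)V^{(j)}\|^2/S_j^2 .
$$
The mean of this quantity over permutations is the rank of $\Pi_k-\Pi_0$, which is at most $k$. So the permutation mean of $(n-1)T$ is at most $2\sum_kk^{-2}<4$. By Markov's inequality, acceptance implies $(n-1)T<4/\alpha$.

Suppose the test accepts with probability greater than $\alpha$, and fix $k\ge1$ with $\Lambda_k<\infty$. The $Y_i^*$ are independent with bounded fourth moments. Hence, with probability at least $1-\alpha$,
$$
S_j^2\le C,\qquad \|(\Pi_k-\Pi_0)(V^{(j)}-EV^{(j)})\|^2\le Ck\qquad(j=1,2).
$$
This event meets the acceptance event. At a common outcome, the triangle inequality gives
$$
\|(\Pi_k-\Pi_0)EV^{(j)}\|\le Ck^{3/2}\qquad(j=1,2).
$$

Choose $\mu_1=n^{-1}\sum_iEY_i$ and $\mu_2=n^{-1}\sum_i(EY_i^2-s_i^2)$; both are bounded. The centred vector $e^{(j)}=(I-\Pi_0)EV^{(j)}$ then satisfies
$$
e_i^{(j)}=\frac{F_j(x_i)}{x_i^jA(x_i)},\qquad \|\Pi_ke^{(j)}\|\le Ck^{3/2}. \tag{B.1}
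$$
By (A3) and (A.1), $F_j$ is entire and $|F_j(x)|\le Ce^{C|x|^2}$. Lemma 2 and (A.2) give
$$
|F_j(0)|+|F_j'(0)|+n^{-1/2}\|e^{(j)}\|\le Ck^{5/2}\Lambda_k+C^k/\sqrt{k!}.
$$
Apply Lemma 1 with $t=k$, noting that $e^{-k^2/2}\le1/\sqrt{k!}$. We obtain
$$
\beta\le|\mu-\mu_1|+n^{-1/2}\|e^{(1)}\|\le C\big(k^4\Lambda_k+C^k/\sqrt{k!}\big).
$$
This holds for every $k$, which proves (b) after enlarging $C$.

**Part (c).** Let $P(x)=\sum_{j\le k}P_jx^j$ minimize $\|P\|$ subject to $P(0)=1$. Then $\|P\|=1/\Lambda_k\le\sqrt n$. Write $P(x)=\prod_{l\le k}(1-t_lx)$ with $t_l\in\mathbb C$. Replacing $t_l$ by the nearest point of $[1/x_+,1/x_-]$ does not increase any $|1-t_lx_i|=x_i|s_i-t_l|$. We may therefore assume
$$
|P_j|\le\binom kjx_-^{-j}. \tag{B.2}
$$

For standard normal $N$, the Gaussian integral of the Hermite generating function is
$$
E\,\sqrt2\exp\{-(y+N)^2/2+2z(y+N)-z^2\}=e^{zy-y^2/4}.
$$
Comparing powers of $z$ shows that
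$$
\psi(w)=\sqrt2\,e^{-w^2/2}\sum_{j\le k}P_j(\sqrt2/B)^j\,\mathrm{He}_j(\sqrt2w)
$$
satisfies $E\psi(Bx+N)=F(x):=P(x)e^{-B^2x^2/4}$. Cramér's inequality and (B.2) give $|\psi|\le2C^k\sqrt{k!}$.

Let $b_0=c\min(\Lambda_k,c^k/\sqrt{k!})$ with $c$ small. Take $d=2$ and
$$
H(w)=(1+p)/2+b_0\psi(w_2)\in[p,1].
$$
Let $\theta=\pm M$ with equal probabilities. Let $\xi=(0,B)$ when $\theta=M$, and $\xi=0$ otherwise. Conditions (A1)–(A3) hold, with $g=0$.

With $b=b_0/h(0)\in[b_0,2b_0]$, we have $o_i=1-b+bF(x_i)$. Hence $\Delta\le b/\Lambda_k\le2c$, and also $n^{-1/2}\Delta\le be^{-B^2x_-^2/4}$. Lemma 4 proves (c).

**Comparison of the bounds.** Suppose $r_n<1$, and let $k_n\ge1$ be the largest $k$ with $1/\sqrt{k!}>r_n$. Then $\Lambda_{k_n}\le r_n$ and $1/\sqrt{(k_n+1)!}\le r_n$, so $U_n\le C^{k_n}r_n$. The maximum defining $r_n$ is attained at some $k\le k_n+1$, so $b_n^*\ge c^{k_n}r_n$. Finally, $k_n=o\{\log(1/r_n)\}$ as $r_n\to0$. If instead $r_n$ stays away from zero, the maximizing $k$ is bounded, and (c) keeps $b_n^*$ away from zero. ∎

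### Proof of Theorem 2(a)

Fix $\eta\in(0,1)$. If $k\sim(1\pm\eta)\log n/\log\log n$, then $\sqrt{k!}=n^{(1\pm\eta)/2+o(1)}$. Use the plus sign in Theorem 1(b) and the minus sign in Theorem 1(c). Lemma 3 gives the formula for $b_n^*$ on letting $\eta\to0$.

It remains to obtain the lower bound with a probit rule.

*Choice of $\gamma_0$.* Put $u_j=\mathrm{He}_j/\sqrt{j!}$. The Christoffel–Darboux identity gives
$$
(u_j')^2-\sqrt{j(j-1)}\,u_{j-2}u_j=\sum_{l<j}u_l^2\ge1 .
$$
On a bounded interval the $u_j$ are uniformly bounded. So, for large $j$, we have $|u_j'|\ge1/2$ wherever $|u_j|\le2^{-j}$. That set has $O(j)$ components, and therefore measure $O(j2^{-j})$. By the Borel–Cantelli lemma, we can fix $\gamma_0$ with $\Phi(\gamma_0)\ge p$ and $|u_j(\gamma_0)|\ge c2^{-j}$ for all $j$.

Write $\Phi(\gamma_0+y)=\sum_jf_jy^j$. For $j\ge1$ we have $|f_j|=|\mathrm{He}_{j-1}(\gamma_0)|\phi(\gamma_0)/j!$, so
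$$
c^j/\sqrt{j!}\le|f_j|\le C^j/\sqrt{j!}.
$$

*Matching moments.* Take $k\sim(1-\eta)\log n/\log\log n$ and $P$ as in (B.2). Define
$$
A_-(x)=B^{-1}\int_0^B\Phi(\gamma_0+xy)\,dy,\qquad G(x)=A_-(x)\{P(x)-1\}=\sum_{j\ge1}G_jx^j .
$$
Since $j!/(j-l)!\le2^jk!$ for $l\le\min(j,k)$, we have $|G_j|\le C^{j+k}\sqrt{k!/j!}$.

Let $\chi$ be the polynomial of degree at most $2k$ with
$$
\int_0^B\chi(y)\,dy=0,\qquad\int_0^By^j\chi(y)\,dy=G_j/f_j\quad(1\le j\le2k).
$$
These moments are bounded by $C^k\sqrt{k!}$. The orthonormal Legendre polynomials on $[0,B]$ of degree at most $2k$ have coefficients bounded by $C^k$. Expanding $\chi$ in them gives $\sup_{[0,B]}|\chi|\le C^k\sqrt{k!}$. The Taylor series of the two terms below agree through degree $2k$. Hence, on $K$,
$$
\Big|\int_0^B\Phi(\gamma_0+xy)\chi(y)\,dy-G(x)\Big|\le C^k\sqrt{k!/(2k)!}\le C^k/\sqrt{k!}.
$$

*The model.* Take $H(w)=1\{\gamma_0+w_2>0\}$ and $\xi=(0,\gamma_1)$, so that $\rho=0$. Let $\theta=\pm M$ with equal probabilities, and put $b=c_1\Lambda_k$ with $c_1$ small. Given $\theta=-M$, let $\gamma_1$ be uniform on $[0,B]$. Given $\theta=M$, let it have density $1/B+b\chi$ there. This is a density for large $n$, because $bC^k\sqrt{k!}\to0$.

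Since $A_-\ge p$ on $K$,
$$
o_i=1-b+bP(x_i)+O(bC^k/\sqrt{k!}).
$$
As $b\sqrt n=n^{o(1)}$, we get $\Delta\le c_1+o(1)$. Also $b\sqrt n\to\infty$. Lemma 4 now gives the lower bound $c\Lambda_k$, as required. ∎

### Proof of Theorem 2(b)

**Upper bound.** Suppose the test accepts with probability greater than $\alpha$. The derivation of (B.1) still applies. By (A.1) and (A3′), the functions $F_1,F_2,A$ are analytic in $S$. They are bounded on compact subsets of $S$, uniformly over the class.

By (A.2), $F_j(x)/\{x^jA(x)\}$ is analytic and bounded in a fixed neighbourhood of $K$. By Bernstein's approximation theorem, it is within $1/n$ on $K$ of a polynomial $q$ of degree $k=\lceil C\log n\rceil$. Then
$$
\|e^{(j)}\|\le\|\Pi_ke^{(j)}\|+1\le Ck^{3/2},\qquad \|q\|\le Ck^{3/2}.
$$
Lemma 3 gives $\sup_K|F_j|\le Cn^{-1/2}\log^3n$.

Fix $\eta\in(0,\omega)$. Choose a rectangle with closure in $S$, so large that the harmonic measure of $K$ in it exceeds $\omega-\eta$ on a small disc about $0$. The two-constants theorem (Ransford, 1995) and Cauchy's estimate give
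$$
|F_j(0)|+|F_j'(0)|\le C_\eta\,n^{-(\omega-\eta)/2}\log^3n .
$$
Lemma 1 with $t=\sqrt{\log n}$ now shows that $\beta\le n^{-\omega/2+o(1)}$, uniformly over the class.

**Lower bound.** Let $\zeta$ map $S\setminus K$ conformally onto an annulus $1<|\zeta|<\varrho$, with $K$ corresponding to the inner circle. By symmetry, we can normalize so that $\zeta(\bar x)=\overline{\zeta(x)}$. The harmonic measure is $\omega=1-\log|\zeta(0)|/\log\varrho$.

The imaginary part of $\zeta^m+\zeta^{-m}$ tends to zero at the real axis. By reflection,
$$
f=\pm\varrho^{-m}(\zeta^m+\zeta^{-m})/2
$$
is analytic in $S$ and real on $\mathbb R$. It satisfies $|f|\le1$ on $S$ and $|f|\le\varrho^{-m}$ on $K$. With the right sign, $f(0)\ge\varrho^{-m\omega}/2$. Choose $m$ with $\varrho^{-m}\asymp n^{-1/2}$.

Periodize $f(x)e^{-x^2}$ with period $\log n$. The result is analytic and bounded by $C$ on $S$. On $[0,x_+]$ it differs from $f(x)e^{-x^2}$ by at most $1/n$. Shifting the contour bounds its Fourier coefficient at frequency $\nu_j=2\pi j/\log n$ by $Ce^{-\nu_j/B}$. Truncating the series at $J=\lceil\log^3n\rceil$ gives
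$$
F(x)=\text{const}+\sum_{j=1}^Jb_j\cos(\nu_jx+\varphi_j),\qquad0\le b_j\le Ce^{-\nu_j/B},
$$
with $\sup_K|F|\le Cn^{-1/2}$ and $cn^{-\omega/2}\le F(0)\le2$.

Take $d=J+1$ and
$$
H(w)=\frac{1+p}2+\frac{1-p}{2J}\sum_{j=1}^J\cos\big(\sqrt{\nu_j/B}\,w_{j+1}+\varphi_j\big)\in[p,1].
$$
Let $\theta=\pm M$ with equal probabilities, and let $\xi=0$ when $\theta=-M$. When $\theta=M$, let $\xi$ be $\sqrt{B\nu_j}$ times the $(j+1)$th coordinate vector with probability $\eta b_je^{\nu_j/(2B)}/J$, and zero with the remaining probability. Then $E\exp\{|\xi|^2/(2B^2)\}\le1+C\eta$. For small fixed $\eta$, these probabilities are valid and (A1), (A2), (A3′) hold.

Gaussian smoothing multiplies the $j$th cosine by $e^{-\nu_j/(2B)}$. Hence
$$
o_i=1+\lambda\{F(x_i)-F(0)\},\qquad\lambda=\frac{\eta(1-p)}{2J^2h(0)}.
$$
Apply Lemma 4 with $b=\lambda F(0)$ and $\Delta\le C\lambda\to0$. Since $\omega<1$, it gives $b_n^*\ge cn^{-\omega/2}/\log^6n$. ∎

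## Appendix C: Proofs of Theorems 3 and 4 and Proposition 1

Let $\mathbf e=(1,0,\dots,0)$ and $\bar\xi=E\xi$. Define
$$
A_t(x)=E\{e^{tZ-t^2/2}H(W)\}=E\{e^{tx\theta}h(x\xi+t\mathbf e)\},
$$
so that $A_0=A$. Differentiation gives
$$
D_t:=\frac{d}{dx}\log\frac{A_t(x)}{A(x)}\bigg|_{x=0}=\mu t+\frac{\bar\xi\cdot\nabla h(t\mathbf e)}{h(t\mathbf e)}-\frac{\bar\xi\cdot\nabla h(0)}{h(0)}. \tag{C.1}
$$
Below, a tilde on a derived quantity refers to a second model in the class.

### Proof of Theorem 3

**Upper bound.** Let $t\ge1$. Monotonicity gives $h(t\mathbf e)\ge p$, so $|D_t-\mu t|\le2B/p$. By (A4) and (A.1), $A_t$ is entire and $|A_t(x)|\le C\exp(Ct^2|x|^2)$. The variables $V_i=e^{tZ_i-t^2/2}$ have means $A_t(x_i)/A(x_i)$ and variances at most $\sigma^2=Ce^{Ct^2}$.

Take $k=\lfloor\log n/(4\log\Gamma)\rfloor$. Retain each model in the class whose mean vector $EV$ satisfies
$$
\|\Pi_k(V-EV)\|^2<(k+1)\sigma^2/\alpha .
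$$
Report the closed convex hull of the retained values of $\mu$. Its endpoints are semicontinuous in the data, and hence measurable. Markov's inequality gives coverage $1-\alpha$.

For two retained models, put $F=A_t\tilde A-\tilde A_tA$. Their mean vectors differ by $F(x_i)/\{A(x_i)\tilde A(x_i)\}$, and the projection of this difference has norm at most $C\sigma\sqrt k$. Cauchy's estimate with radius $2x_+$ gives $\mathcal E_k(F)\le Ck2^{-k}e^{Ct^2}$. Lemmas 2 and 3 yield
$$
|F(0)|+|F'(0)|\le Cn^{-c}e^{Ct^2}.
$$
Now $D_t-\tilde D_t$ is the derivative at $0$ of $\log\{1+F/(\tilde A_tA)\}$. At $0$, both $\tilde A_tA$ and $A_t\tilde A$ lie in $[p^2,1]$, and their derivatives are at most $Ct$ in modulus. Therefore
$$
|D_t-\tilde D_t|\le Ct\{|F(0)|+|F'(0)|\}.
$$
This tends to zero for $t=c_1\sqrt{\log n}$ with $c_1$ small. Hence $|\mu-\tilde\mu|\le C/t$.

**Lower bound.** Put $t=2\sqrt{\log n}$ and $u=\max\{-1,\min(w_1/t,1)\}$. Fix a small $\eta\in(0,1]$. For $\lambda\in\{0,\eta\}$, define
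$$
H_\lambda(w_1,w_2)=\exp\{\ell(u)+w_2^2/2-D(u)(w_2-\lambda u)^2/2\}, \tag{C.2}
$$
where $D(u)=1+\eta(2-u)\in[1+\eta,4]$ and $\ell(u)=8\eta(u-1)-\eta$.

Maximizing over $w_2$ gives $\log H_\lambda\le\ell+D\lambda^2/\{2(D-1)\}\le0$. With $y=w_2-\lambda u$,
$$
\partial_u\log H_\lambda=8\eta+\eta y^2/2+D\lambda y\ge8\eta-D^2\eta/2\ge0 .
$$
So $H_\lambda$ is nondecreasing in $w_1$. A Gaussian integral gives
$$
\int H_\lambda(w_1,w_2)\phi(w_2-z)\,dw_2=\Psi(u,z)e^{\lambda uz},\qquad\Psi(u,z)=e^{\ell}D^{-1/2}e^{-z^2(1-1/D)/2}.
$$
In particular, $EH_\lambda(\delta)\ge p$ for small $\eta$.

Let $b=\eta B/(2t)$, and consider two models.

- Model I has rule $H_\eta$, $\theta=0$ and $\xi=(0,B/2)$.
- Model II has rule $H_0$ from (C.2), $\theta=b$ and $\xi=(b,B/2)$.

Both belong to the class for large $n$, and in both $W_1=Z$. On $|z|\le t$, both published densities of $Z$ are proportional to $\phi(z)e^{xbz}\Psi(z/t,xB/2)$. By (A.2), each puts mass $O(n^{-2})$ outside this interval. The two samples are therefore at total variation distance $O(1/n)$, while the values of $\mu$ differ by $b$. The two-point argument completes the proof. ∎

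### Proof of Proposition 1

Keep $t=2\sqrt{\log n}$.

(a) Use (C.2) with the constants $D=1+\eta$ and $\ell=-\eta$. Model I still satisfies (A1) and (A3), and $\Psi$ no longer depends on $u$. The published $Z_i$ is within $O(n^{-2})$ in total variation of $N(bx_i,1)$, and its mean is $bx_i+O(tn^{-2})$. Thus $\beta\ge b/2$. The sample is within $O(1/n)$ of the null model with $\theta=b$.

(b) We use a truncated exponential tilt, as in the literature on data missing not at random (cf. Ma et al., 2024). Take $d=1$, $\theta=\xi=0$ and
$$
H(w)=\min\{1,e^{b(w-t)}\},\qquad b=\log(1/p)/(2t).
$$
Then $EH(\delta)\to\sqrt p>p$. The published $Z_i$ is within $O(n^{-2})$ of $N(b,1)$, and its mean is $b+O(tn^{-2})$. Thus $\beta\ge cb$. The sample is within $O(1/n)$ of an unselected sample with true effects $bs_i$. ∎

### Proof of Theorem 4

**Part (a).** Under (A5), $\log h(u)=\ell(v\cdot u)$ for a real analytic function $\ell$ that is nondecreasing and bounded above. The cumulant generating function of the published $Z$ is
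$$
\mathcal K(x,t)=t^2/2+\log\{A_t(x)/A(x)\}.
$$
Using (C.1),
$$
\mathcal K(0,t)=t^2/2+\ell(\rho t)-\ell(0),\qquad\partial_x\mathcal K(0,t)=\mu t+(v\cdot\bar\xi)\{\ell'(\rho t)-\ell'(0)\}.
$$
If $\kappa_{j+1}(0)\ne0$ for some $j\ge2$, then $\rho\ne0$. Put $\lambda=v\cdot\bar\xi/\rho$. Comparing Taylor coefficients in $t$ gives
$$
\kappa_1'(0)=\mu+\lambda\{\kappa_2(0)-1\},\qquad\kappa_j'(0)=\lambda\kappa_{j+1}(0),
$$
and (3.1) follows.

Otherwise, $t\mapsto\ell(\rho t)$ is a polynomial of degree at most two. It is nondecreasing on $\mathbb R$ and bounded above, so it is constant. Then $\kappa_1(0)=0$, $\kappa_2(0)=1$ and $\kappa_1'(0)=\mu$.

**Part (b).** Let $k=\lceil2\log n/\log\log n\rceil$ and $V^{(j)}=(Z_i^j)_{i\le n}$. Let $\sigma_j^2$ bound the variances of the $Z_i^j$ over the class. Retain a model if
$$
\|\Pi_k(V^{(j)}-EV^{(j)})\|^2<2^j(k+1)\sigma_j^2/\alpha\qquad(1\le j\le n).
$$
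Let $I_n$ be the closed convex hull of the retained values of $\mu$. The true model is retained with probability at least $1-\alpha$. We work on this event and compare it with any other retained model.

The function $a_j(x)=E\{Z^jH(W)\}$ is a linear combination of the terms $x^lE\{\theta^lh_{j-l}(x\xi)\}$ with $l\le j$. It is therefore entire and bounded by $C_je^{C|x|^2}$. Apply Lemmas 2 and 3 to $a_j\tilde A-\tilde a_jA$, using $C^k/\sqrt{k!}=n^{-1+o(1)}$. For each fixed $j$, the published moments $m_j=a_j/A$ satisfy
$$
|m_j(0)-\tilde m_j(0)|+|m_j'(0)-\tilde m_j'(0)|\le C_j\varepsilon_n,\qquad\varepsilon_n=n^{-1/2}e^{Ck}.
$$
The same bound holds for the cumulants, which are polynomials in the moments.

Suppose the true model has $\kappa_{j+1}(0)\ne0$ for some $j\ge2$. For large $n$, so does every retained model. Formula (3.1) applies to both, and $|\tilde\mu-\mu|=O(\varepsilon_n)$.

Otherwise, part (a) gives $m_1(0)=0$, $m_1'(0)=\mu$ and $m_2(0)=1$. Condition (A4) implies (A2), so Lemma 1 applies to the retained model. Take $\mu_1=\mu$ and $\mu_2=0$, so that
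$$
\tilde F_1=\tilde A\,(\tilde m_1-\mu x),\qquad\tilde F_2=\tilde A\,(\tilde m_2-1).
$$
Then $\tilde F_1(0)$, $\tilde F_1'(0)$ and $\tilde F_2(0)$ are all $O(\varepsilon_n)$. With $t=\sqrt{\log n}$, Lemma 1 gives $|\tilde\mu-\mu|=O(\varepsilon_n\sqrt{\log n})$.

In both cases, enlarging $C$ gives the stated length for large $n$. ∎

## References

Andrews, I. and M. Kasy (2019). Identification of and correction for publication bias. *American Economic Review* 109, 2766–2794.

Bai, R., L. Lin, M. R. Boland, and Y. Chen (2020). A robust Bayesian Copas selection model for quantifying and correcting publication bias. arXiv:2005.02930.

Batenkov, D., L. Demanet, and H. N. Mhaskar (2019). Stable soft extrapolation of entire functions. *Inverse Problems* 35. arXiv:1806.09749.

Begg, C. B. and M. Mazumdar (1994). Operating characteristics of a rank correlation test for publication bias. *Biometrics* 50, 1088–1101.

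Copas, J. and D. Jackson (2004). A bound for publication bias based on the fraction of unpublished studies. *Biometrics* 60, 146–153.

Copas, J. and P. F. Malley (2008). A robust P-value for treatment effect in meta-analysis with publication bias. *Statistics in Medicine* 27, 4267–4278.

Copas, J. and J. Q. Shi (2000). Meta-analysis, funnel plots and sensitivity analysis. *Biostatistics* 1, 247–262.

Demanet, L. and A. Townsend (2019). Stable extrapolation of analytic functions. *Foundations of Computational Mathematics* 19, 297–331.

Duan, R., J. Piao, A. Marks-Anglin, J. Tong, L. Lin, H. Chu, J. Ning, and Y. Chen (2020). Testing for publication bias in meta-analysis under Copas selection model. arXiv:2007.00836.

Egger, M., G. Davey Smith, M. Schneider, and C. Minder (1997). Bias in meta-analysis detected by a simple, graphical test. *BMJ* 315, 629–634.

Faridani, S. (2025). When is p-hacking detectable? arXiv:2506.20035.

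Hedges, L. V. (1992). Modeling publication selection effects in meta-analysis. *Statistical Science* 7, 246–255.

Higgins, J. P. T. and S. G. Thompson (2004). Controlling the risk of spurious findings from meta-regression. *Statistics in Medicine* 23, 1663–1682.

Hu, T., Y. Zhou, X.-H. Zhou, and S. Hattori (2025). Copas-Jackson-type bounds for publication bias over a general class of selection models. arXiv:2508.17716.

Li, M., Y. Liu, P. Li, and J. Qin (2025). Empirical likelihood meta analysis with publication bias correction under Copas-like selection model. arXiv:2507.13615.

Ma, T., K. A. Verchand, T. B. Berrett, T. Wang, and R. J. Samworth (2024). Estimation beyond missing (completely) at random. arXiv:2410.10704.

Ma, T., K. A. Verchand, C. Gao, and R. J. Samworth (2026). Adaptive confidence intervals with missing data. arXiv:2609.28336.

Macaskill, P., S. D. Walter, and L. Irwig (2001). A comparison of methods to detect publication bias in meta-analysis. *Statistics in Medicine* 20, 641–654.

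Ransford, T. (1995). *Potential Theory in the Complex Plane*. Cambridge University Press.

Stanley, T. D. and H. Doucouliagos (2014). Meta-regression approximations to reduce publication selection bias. *Research Synthesis Methods* 5, 60–78.

Sterne, J. A. C., A. J. Sutton, J. P. A. Ioannidis, et al. (2011). Recommendations for examining and interpreting funnel plot asymmetry in meta-analyses of randomised controlled trials. *BMJ* 343, d4002.

Szegő, G. (1975). *Orthogonal Polynomials* (4th ed.). American Mathematical Society.

Wu, Y. and P. Yang (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Annals of Statistics* 47, 857–883.
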